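\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\qed}{\hfill$\Box$}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\nega}{neg}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\wt}{wt}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Signed Mahonians by Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adin, Gessel and Roichman showed that the joint distribution of inversion
number and major index factors when the inversion variable is a root of
unity. We prove this by rotating the copies of one letter inside a block of
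a word. The proof uses neither $q$-multinomial coefficients nor the
$q$-Lucas theorem. Their two other main results, on the last digit and on
type $B$, are obtained by rotating the alphabet instead.
\end{abstract}

\section{Introduction}

\subsection{Outline}

Gessel and Simion found a product formula for the major index counted with
sign over the symmetric group~\cite[Cor.~2]{Wachs}. Adin, Gessel and
Roichman~\cite{AGR} extended it in three directions: they replaced $-1$ by
an arbitrary root of unity, they kept track of the last digit, and they
passed to signed permutations. This paper proves all three results in full,
starting from the definitions.

\medskip

Our main subject is the factorization at roots of unity
(Theorem~\ref{t.root} below). Its original proof rests on a bibasic
generating function, a calculus of congruences modulo a cyclotomic
polynomial, and an exponential expansion. The simplest proof we know in the
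literature is due to Han~\cite[\S5]{Han}, who treats a refinement by descent
number. It has four steps: pass from permutations to words; sum over each
rearrangement class by MacMahon's $q$-multinomial formula; evaluate the
multinomial coefficients by the $q$-Lucas theorem~\cite{Olive}; and split
the resulting multiple sum in two. Zeng~\cite{Zeng} treats colored
permutations by the same method.

We keep Han's first step and replace the other three by one cancellation
(Lemma~\ref{t.cancel} below). At a primitive $m$th root of unity, a block of
$m$ consecutive letters contributes only when it is constant, and a constant
block can be deleted. The only property of the root $\z$ that is used is
that $\z^m=1$ and $\z^d\ne1$ for $0<d<m$.

\medskip

The last digit formula was proved in~\cite{AGR} by checking it against a
recurrence in three variables, a method later extended by
Caselli~\cite{Cas}. The type $B$ formula was proved there from a coset
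decomposition, the $q$-binomial theorem, the $q$-Lucas theorem and the
Gessel--Simion formula; Chen, Gao and He~\cite{CGH} later gave a proof by an
involution. We observe that both formulas follow in a few lines from a
cyclic shift that Adin and Roichman~\cite[\S3]{AR} used to study the flag
major index (Theorems~\ref{t.last} and~\ref{t.B} below).

\medskip

Section~\ref{s.root} contains the complete proof of the factorization.
Sections~\ref{s.last} and~\ref{s.B}, which do not depend on it, deal with
the last digit and with type $B$. Section~\ref{s.more} draws two further
consequences from the cancellation.

\subsection{Background}

For a sequence $s=(s_1,\dots,s_n)$ in a linearly ordered set, put
$$
\Des(s):=\{\,j<n\mid s_j>s_{j+1}\,\},\qquad
\des(s):=|\Des(s)|,\qquad
\maj(s):=\sum_{j\in\Des(s)}j .
$$
A permutation $\pi\in S_n$ is identified with $(\pi(1),\dots,\pi(n))$. Its
number of inversions is $\inv(\pi)$, and $\last(\pi):=\pi(n)-1$. We write
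$$
[n]_q:=1+q+\cdots+q^{n-1},\qquad (q)_n:=\prod_{j=1}^n(1-q^j),
$$
and
$$
A_n(t,q):=\sum_{\pi\in S_n}t^{\inv(\pi)}q^{\maj(\pi)},\qquad A_0(t,q):=1.
$$

\medskip

The group $B_n$ consists of the permutations $\sigma$ of
$\{\pm1,\dots,\pm n\}$ that commute with negation. Its Coxeter generators
are $s_0=(1,-1)$ and $s_j=(j,j+1)(-j,-j-1)$ for $1\le j<n$, and $\sgn$ is
the character that equals $-1$ on each of them. Order the letters by
\begin{equation}\label{e.order}
-1<-2<\cdots<-n<1<2<\cdots<n .
\end{equation}
The {\it flag major index}~\cite{AR} is
$$
\fmaj(\sigma):=2\maj(\sigma)+\nega(\sigma),
$$
where $\maj(\sigma)$ is computed from $(\sigma(1),\dots,\sigma(n))$ in the
order~(\ref{e.order}), and $\nega(\sigma)$ counts the negative entries of
that sequence.

\subsection{Main Results}

The three statements to be proved are Theorems 4.4, 3.2 and 5.1
of~\cite{AGR}.

\begin{thm}\label{t.main1}{\rm(see Theorem~\ref{t.root} below)}\\
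If $\z$ is a primitive $m$th root of unity and $n=mk+i$ with $0\le i<m$, then
$$
A_n(\z,q)=A_i(\z,q)\,\frac{(q)_n}{(q)_i\,(1-q^m)^k}.
$$
\end{thm}

\begin{thm}\label{t.main2}{\rm(see Theorem~\ref{t.last} below)}\\
If $\eps\in\{1,-1\}$ and $n\ge1$, then
$$
\sum_{\pi\in S_n}\eps^{\inv(\pi)}q^{\maj(\pi)}z^{\last(\pi)}
=z^{n-1}\,[n]_{\eps^{n-1}q/z}\prod_{j=1}^{n-1}[j]_{\eps^{j-1}q}.
$$
\end{thm}

The Gessel--Simion formula is the case $\eps=-1$, $z=1$.

\begin{thm}\label{t.main3}{\rm(see Theorem~\ref{t.B} below)}
$$
\sum_{\sigma\in B_n}\sgn(\sigma)\,q^{\fmaj(\sigma)}
=\prod_{j=1}^n[2j]_{(-1)^jq}.
$$
\end{thm}

The proof of Theorem~\ref{t.main1} also gives a refinement by the last digit
at every root of unity (Corollary~\ref{t.both} below), which we have not
seen elsewhere.

\section{Cancellation at Roots of Unity}\label{s.root}

Let $\N=\{0,1,2,\dots\}$. For a word $w=w_1\cdots w_n\in\N^n$ put
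$$
|w|:=w_1+\cdots+w_n,\qquad
\coinv(w):=\#\{\,(i,j)\mid i<j,\ w_i<w_j\,\}.
$$
The pairs counted here are the {\it coinversions} of $w$. Sums over words
are formal power series in $q$.

\begin{lem}\label{t.sort}
$$
\sum_{w\in\N^n}t^{\coinv(w)}q^{|w|}=\frac{A_n(t,q)}{(q)_n}.
$$
\end{lem}

\noindent{\bf Proof.}
List the positions of $w$ from the largest letter to the smallest, taking
equal letters from left to right, and call the list $\pi\in S_n$. For $i<j$,
position $j$ is listed before position $i$ exactly when $w_i<w_j$. Hence
$\inv(\pi)=\coinv(w)$.

A word has a given list $\pi$ if and only if its {\it gaps}
$$
g_j:=w_{\pi(j)}-w_{\pi(j+1)}\quad(1\le j<n),\qquad g_n:=w_{\pi(n)}
$$
satisfy $g_j\ge1$ for $j\in\Des(\pi)$ and $g_j\ge0$ for all other $j$. Each
such choice of gaps gives one word, and $|w|=\sum_j jg_j$. So the words with
list $\pi$ contribute $t^{\inv(\pi)}q^{\maj(\pi)}/(q)_n$.
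\qed

\bigskip

Fix a primitive $m$th root of unity $\z$, and give each word the weight
$$
\wt(w):=\z^{\coinv(w)}q^{|w|}.
$$

\begin{lem}\label{t.cancel}{\bf(Cancellation)}
For any words $x,y$ and any set $X\subseteq\N$,
$$
\sum_{u\in X^m}\wt(xuy)=\wt(xy)\sum_{a\in X}q^{ma}.
$$
\end{lem}

\noindent{\bf Proof.}
Suppose the largest letter $a$ of $u$ occurs $d$ times, in places
$p_1<\cdots<p_d$ of $u$. {\it Rotate} $u$ by moving each copy of $a$ one
place to the right, with place $m$ going to place $1$, and filling the
remaining places with the other letters of $u$ in their original order.
This permutes the words $u\in X^m$ having a given value of $d$.

Rotation preserves $|xuy|$. The only coinversions whose number can change
are those between a copy of $a$ in $u$ and a smaller letter of $u$. There
are $\sum_j(p_j-j)$ of these, and rotation adds $d$ to $\sum_jp_j$ modulo
$m$. So rotation multiplies $\wt(xuy)$ by $\z^d$. The total weight $T_d$ of
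the terms with a given $d$ therefore satisfies $T_d=\z^dT_d$, and $T_d=0$
for $d<m$.

In the remaining terms $u=a\,a\cdots a$ is constant. Each letter of $x$ or
$y$ then forms either $0$ or $m$ coinversions with $u$, so
$\wt(xuy)=q^{ma}\wt(xy)$.
\qed

\medskip

For example, when $m=3$ rotation acts by $201\to021\to012\to201$. These
three words have $1$, $2$ and $3$ coinversions, so their weights cancel.

\begin{thm}\label{t.root}
If $n=mk+i$ with $0\le i<m$, then
$$
\frac{A_n(\z,q)}{(q)_n}=\frac{1}{(1-q^m)^k}\cdot\frac{A_i(\z,q)}{(q)_i}.
$$
\end{thm}

\noindent{\bf Proof.}
By Lemma~\ref{t.sort}, the left side is the total weight of $\N^n$. By
Lemma~\ref{t.cancel} with $X=\N$, deleting the first $m$ letters extracts a
factor $1/(1-q^m)$. After $k$ deletions, what remains is the total weight of
$\N^i$, which is $A_i(\z,q)/(q)_i$.
\qed

\bigskip

\noindent{\bf Historical Note:}
The sorting in Lemma~\ref{t.sort} is MacMahon's~\cite{MM}. The lemma, with
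the coinversion statistic, appears in Han~\cite[Prop.~17]{Han}. Cancellation
within blocks is familiar from combinatorial proofs of the $q$-Lucas
theorem; see Strehl~\cite{Str} and Sagan~\cite{Sag}. In algebraic terms,
Lemma~\ref{t.cancel} expresses the well-known fact that $\z$-commuting
variables have central $m$th powers and satisfy
$(\sum x_a)^m=\sum x_a^m$. For $m=2$ our rotation exchanges two adjacent
unequal letters, which is close to the involutions of Wachs~\cite{Wachs} and
of Chen, Gao and He~\cite{CGH}. What is added here is the direct use of the
cancellation on the series of Lemma~\ref{t.sort}, so that no rearrangement
class ever has to be enumerated.

\section{The Last Digit}\label{s.last}

Let $L$ be a finite linearly ordered set. The {\it shift} $\gamma$ of $L$
sends the least element to the greatest, and every other element to its
predecessor. It acts on sequences entry by entry.

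\begin{lem}\label{t.shift}
Let $s$ be a sequence of $n$ distinct elements of $L$ that does not end with
$\min L$. Then $\maj(\gamma s)=\maj(s)+1$ if $\min L$ occurs in $s$, and
$\maj(\gamma s)=\maj(s)$ if it does not.
\end{lem}

\noindent{\bf Proof.}
The shift preserves every comparison that does not involve $\min L$. If
$\min L$ stands in place $p<n$, it becomes $\max L$. This creates a descent
at $p$ and, when $p>1$, destroys the descent at $p-1$. The net change in
$\maj$ is $1$.
\qed

\begin{thm}\label{t.last}
For $\eps\in\{1,-1\}$ and $n\ge1$,
$$
\sum_{\pi\in S_n}\eps^{\inv(\pi)}q^{\maj(\pi)}z^{\last(\pi)}
=z^{n-1}\,[n]_{\eps^{n-1}q/z}\prod_{j=1}^{n-1}[j]_{\eps^{j-1}q}.
$$
\end{thm}

\noindent{\bf Proof.}
Take $L=\{1,\dots,n\}$, so that $\gamma$ is an $n$-cycle and has sign
$(-1)^{n-1}$. Every permutation is uniquely $\gamma^j\pi$ with $\pi(n)=n$
and $0\le j<n$. Its last digit is $n-j$, which equals $1$ only when $j=n-1$.
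So Lemma~\ref{t.shift} applies to each of the $j$ shifts, and
$\maj(\gamma^j\pi)=\maj(\pi)+j$. Deleting the final $n$ from $\pi$ changes
neither $\inv$ nor $\maj$. The sum is therefore
$$
A_{n-1}(\eps,q)\sum_{j=0}^{n-1}(\eps^{n-1}q)^jz^{n-1-j}
=A_{n-1}(\eps,q)\,z^{n-1}\,[n]_{\eps^{n-1}q/z}.
$$
At $z=1$ this reads $A_n(\eps,q)=[n]_{\eps^{n-1}q}\,A_{n-1}(\eps,q)$, which
evaluates $A_{n-1}(\eps,q)$ by induction.
\qed

\section{One-Dimensional Characters of $B_n$}\label{s.B}

The same argument handles all one-dimensional characters of $B_n$ at once.
Put $\gamma_j:=s_{j-1}\cdots s_1s_0$, composed from right to left.

\begin{thm}\label{t.B}
For every one-dimensional character $\chi$ of $B_n$,
$$
\sum_{\sigma\in B_n}\chi(\sigma)\,q^{\fmaj(\sigma)}
=\prod_{j=1}^n[2j]_{\chi(\gamma_j)q}.
$$
\end{thm}

\noindent{\bf Proof.}
The element $\gamma=\gamma_n$ sends $1\mapsto-n$, $-1\mapsto n$, and
$\pm j\mapsto\pm(j-1)$ for $j\ge2$. Thus it is the shift of the
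order~(\ref{e.order}).

Suppose $\sigma(n)\ne-1$. Exactly one of $1$ and $-1$ occurs among
$\sigma(1),\dots,\sigma(n)$. By Lemma~\ref{t.shift}, applying $\gamma$
changes $(\maj,\nega)$ by $(0,1)$ in the first case and by $(1,-1)$ in the
second. In both cases $\fmaj(\gamma\sigma)=\fmaj(\sigma)+1$.

Every element of $B_n$ is uniquely $\gamma^j\sigma$ with $\sigma(n)=n$ and
$0\le j<2n$, and its last entry is $-1$ only when $j=2n-1$. Hence
$$
\chi(\gamma^j\sigma)\,q^{\fmaj(\gamma^j\sigma)}
=(\chi(\gamma)q)^j\cdot\chi(\sigma)\,q^{\fmaj(\sigma)}.
$$
The elements fixing $n$ form the subgroup $B_{n-1}$, and their flag major
index is the same in both groups. Summing over $j$ gives the factor
$[2n]_{\chi(\gamma_n)q}$, and the theorem follows by induction from the
trivial group $B_0$.
\qed

\medskip

Since $\sgn(\gamma_j)=(-1)^j$, this proves Theorem~\ref{t.main3}. The other
two nontrivial characters take the values $-1$ and $(-1)^{j-1}$ on
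$\gamma_j$, and give Theorems 6.1 and 6.2 of~\cite{AGR}.

\bigskip

\noindent{\bf Historical Note:}
The effect of the shift on $\maj$ and $\fmaj$, and the resulting
factorization of each group element into powers of the $\gamma_j$, are in
Adin and Roichman~\cite[\S3]{AR}. McConville, Robertson and Smyth~\cite{MRS}
use this factorization to evaluate determinants. Sections~\ref{s.last}
and~\ref{s.B} add only the observation that it yields
Theorems~\ref{t.main2} and~\ref{t.main3} directly.

\section{Two Refinements}\label{s.more}

Again let $\z$ be a primitive $m$th root of unity. Other choices of $X$ in
Lemma~\ref{t.cancel} refine Theorem~\ref{t.root}. For $b,c\ge0$ put
$$
F_{b,c}:=\frac{1}{(q)_{b+c}}
\sum_{\substack{\pi\in S_{b+c+1}\\ \last(\pi)=b}}\z^{\inv(\pi)}q^{\maj(\pi)}.
$$

\begin{cor}\label{t.both}
$$
F_{b+m,c}=\frac{1}{1-q^m}\,F_{b,c},\qquad
F_{b,c+m}=\frac{q^m}{1-q^m}\,F_{b,c}.
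$$
\end{cor}

\noindent{\bf Proof.}
In the proof of Lemma~\ref{t.sort}, $g_n$ is the smallest letter of $w$ and
$\pi(n)$ is its rightmost position. Take $n=b+c+1$ and impose $g_n=0$ and
$\pi(n)=b+1$. This shows that $F_{b,c}$ is the total weight of the words
$x\,0\,y$ with $x\in\N^b$ and $y\in(\N\setminus\{0\})^c$. For the first
identity, apply Lemma~\ref{t.cancel} to the first $m$ letters with $X=\N$.
For the second, apply it to the last $m$ letters with $X=\N\setminus\{0\}$.
\qed

\medskip

Since $F_{b,0}=A_b(\z,q)/(q)_b$, this contains Theorem~\ref{t.root}. Bounding
the letters from above gives Han's main theorem~\cite[Theorem~1]{Han}, in
its coefficient form. Define $C_{n,h}$ by
$$
\frac{\sum_{\pi\in S_n}v^{\des(\pi)}\z^{\inv(\pi)}q^{\maj(\pi)}}
{(1-v)(1-vq)\cdots(1-vq^n)}=\sum_{h\ge0}C_{n,h}\,v^h .
$$

\begin{cor}\label{t.han}{\rm(Han)}
If $n=mk+i$ with $0\le i<m$, then
$$
C_{n,h}=\bigl([h+1]_{q^m}\bigr)^k\,C_{i,h}.
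$$
\end{cor}

\noindent{\bf Proof.}
Let $X=\{0,\dots,h\}$. For $w\in X^n$, add the gap
$g_0:=h-w_{\pi(1)}\ge0$ to the proof of Lemma~\ref{t.sort}. Then
$h=g_0+\cdots+g_n$, and summing over all the gaps shows that $C_{n,h}$ is
the total weight of $X^n$. (This is also clear for $n=0$.) Now apply
Lemma~\ref{t.cancel} $k$ times.
\qed

\end{document}
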